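# Formation of a uniform vortex array in a rotating Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the damped Gross-Pitaevskii dynamics of a large rotating condensate with weak thermal noise produces Feynman's vortex density, in two and three dimensions. For the equation on a grid, every initial state of bounded energy density approaches rigid rotation throughout the cloud. In units of $\hbar/\mu$, the time required is independent of the size of the cloud. At the surface the vortex count is established in a time at most of order $1/\gamma T$, with no activation factor. Without noise or grid, every local minimum of the three-dimensional energy obeys Feynman's rule on each large patch of the surface, with an error of optimal order.

---

A superfluid imitates rigid rotation by filling itself with quantized vortices, at the areal density $m\Omega/\pi\hbar$ predicted by Feynman [1]. Trapped atomic condensates allow these vortices to be photographed, and their entry into a stirred cloud has been followed in time [2].

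Tsubota, Kasamatsu, and Ueda [3] reproduced this process with a damped two-dimensional Gross-Pitaevskii equation (GPE). In their simulations the surface becomes unstable, vortices enter, and the cloud settles into a nearly axisymmetric lattice state. Later simulations included the third dimension [4] and the thermal cloud [5]. The onset is explained by the Landau criterion for surface modes of the vortex-free state [6].

Much less is known rigorously about the outcome. Damped rotating GPEs have attractors, and their solutions approach stationary states [7], but these results do not count vortices. Uniform vorticity has been proved for ground states [8], and crystalline order for ground states and nearly minimizing states at rapid rotation [9]. A damped condensate need not reach such a state, however, because it can stop at another local minimum. Work on local minima concerns mainly their existence, limiting stability conditions, and isolated vortices [10]. We know of no proof that the dynamics yields a uniform vortex density.

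We give such a proof for the equation with thermal noise, and then treat the local minima of the noiseless equation. With energy in units of $\hbar\omega_\perp$, length in units of $\sqrt{\hbar/2m\omega_\perp}$, and the coupling $g$ absorbed in $\psi$, the equation of Ref. [3] in $d=2$ or $3$ dimensions is

$$
(i-\gamma)\,\partial_t\psi=\left[-D^2+|\psi|^2+W-\mu\right]\psi . \tag{1}
$$

Here $D=\nabla-i\mathbf A$, $\mathbf A=\tfrac12\Omega\,\hat{\mathbf z}\times\mathbf r$, and

$$
W=\tfrac14\left[(\lambda_x^2-\Omega^2)x^2+(\lambda_y^2-\Omega^2)y^2+\lambda_z^2z^2\right],
$$

with the last term absent for $d=2$. The ellipticity is arbitrary, and $0<\Omega<\min(\lambda_x,\lambda_y)$. A large cloud has $\varepsilon=1/\mu\ll1$. In these units Feynman's rule assigns $n_F(\Gamma)=\Omega S/2\pi$ vortices to a loop $\Gamma$ whose projection on the $xy$ plane has signed area $S$.

Damping by a thermal cloud is accompanied by noise, and a noisy classical field needs a cutoff [5]. We use a grid, and we let the thermal cloud fix $\mu$. Measure length, time, and $\psi$ in units of $\mu^{-1/2}$, $\mu^{-1}$, and $\mu^{1/2}$. The Thomas-Fermi density is then the positive part of $b_x=1-W(\varepsilon x)$.

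Take a grid of any fixed spacing $h$, in a box of side proportional to $1/\varepsilon$ that contains the cloud in its interior. Let $M$ be the number of sites. The energy is

$$
G=\sum_{\langle xy\rangle}\frac{|\psi_y-e^{iA_{xy}}\psi_x|^2}{h^2}+\sum_xU_x,\qquad
U_x=\tfrac12|\psi_x|^4-b_x|\psi_x|^2+\tfrac12(b_x)_+^2, \tag{2}
$$

where $A_{xy}=\varepsilon\int_x^y\mathbf A\cdot d\mathbf l$. Since $U_x\ge\frac12[|\psi_x|^2-(b_x)_+]^2$, a small value of $G/M$ means that the cloud has the Thomas-Fermi profile and is at rest in the rotating frame. Equation (1) becomes

$$
d\psi_x=\frac{1}{i-\gamma}\frac{\partial G}{\partial\psi_x^*}\,dt+\sqrt{\kappa T}\,dw_x,\qquad \kappa=\frac{\gamma}{1+\gamma^2}. \tag{3}
$$

The $w_x$ are independent standard planar Brownian motions. The temperature $T\le1$ is measured in units of the interaction energy of one grid cell at the center of the cloud.

The initial state is any field with $G\le E_0M$, plus independent Gaussian noise of variance $T$ in each real component. This covers the sudden rotation of a resting condensate studied in Ref. [3]. Constants denoted by $C$ may depend on the trap, $\Omega$, the box, $h$, and $E_0$, but not on $\varepsilon$, $T$, $\gamma$, or $t$.

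Vortices are counted by the winding of the phase. Let $k_{xy}\in(-\pi,\pi]$ be the argument of $\psi_x^*e^{-iA_{xy}}\psi_y$. The net number $n(\Gamma)$ of vortices through a grid loop satisfies

$$
n(\Gamma)-n_F(\Gamma)=\frac1{2\pi}\sum_{\langle xy\rangle\in\Gamma}k_{xy}. \tag{4}
$$

Write $\bar k(B)$ for the mean of $|k_{xy}|$ over the bonds in a ball $B$. Consider a loop of fixed shape and of size proportional to $1/\varepsilon$. Both $n_F$ and the number of its bonds are of order $1/\varepsilon$. Averaging Eq. (4) over translations of size at most $r/\varepsilon$, with $r$ as small as we like, bounds the relative error in Feynman's rule by a constant times an average of $\bar k(B)$ over balls of radius $r/\varepsilon$. It therefore suffices to show that $\bar k$ is small.

**Theorem 1.** *(a) For all $t>0$ and all integers $L\ge2$,*

$$
\frac{\mathbb E\,G(t)}{M}\le C\left[\frac1L+\varepsilon^2L^2+T\ln\frac2T+\frac{e^{CL^d/T}}{\kappa t}\right]. \tag{5}
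$$

*If $B$ has radius $r/\varepsilon$ and $b\ge s>0$ on $B$, then $\mathbb E\,\bar k(B)\le C_{r,s}(\mathbb E\,G/M)^{1/2}$.*

*(b) For every $\eta>0$ there is $s_0>0$ with the following property. Given $0<s\le s_0$ and $r>0$, there is $c>0$ such that*

$$
\frac1t\int_0^t\mathbb E\,\bar k(B)\,dt'\le\eta \tag{6}
$$

*for every ball of radius $r/\varepsilon$ in the surface shell $s\le b\le2s$, whenever $\varepsilon\le c$, $T\le c$, and $t\ge1/(c\kappa T)$.*

To read (a), fix an accuracy $\eta$ and choose $L$ large. For all sufficiently small $T$ and $\varepsilon$, Feynman's rule then holds to that accuracy in the bulk at every time $t\ge\kappa^{-1}e^{C_\eta/T}$. No relation between $T$ and $\varepsilon$ is required, so this time does not grow with the cloud. Part (b) removes the exponential for loops near the surface. These are the loop around the cloud for $d=2$, and the rim of any surface patch for $d=3$.

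The proof follows the decay of the free energy, as in Holley's method for spin systems [11]. Let $f$ be the probability density of the field on $\mathbb R^{2M}$, let $\nabla$ be the gradient in that space, and put

$$
\mathcal F=\int f\,(G+T\ln f),\qquad \mathcal I=\int f\,|\nabla G+T\nabla\ln f|^2 .
$$

The Hamiltonian part of Eq. (3) preserves both $G$ and volume. The Fokker-Planck equation therefore gives $d\mathcal F/dt=-\kappa\mathcal I/2$. The quartic growth of $G$ justifies this and the other integrations by parts below.

Since $\int e^{-G/2T}\le\prod_x\int e^{-U_x/2}\le C^M$, the Gibbs variational principle gives $\mathbb E\,G\le2\mathcal F+CTM$. Initially $\mathcal F\le CM$. Hence

$$
\mathbb E\,G+\mathbb E\sum_x|\psi_x|^4\le CM,\qquad \frac1t\int_0^t\mathcal I\,dt'\le\frac{CM}{\kappa t}. \tag{7}
$$

A small $\mathcal I$ forces approximate stationarity, as is known for Langevin sampling [12]. It also forces approximate stability, by a form of Witten's identity [13]. To see this, let $e\in\mathbb R^{2M}$ be a fixed unit vector, and let $\mathcal I_e$ be the part of $\mathcal I$ along $e$. For a function $u$ of the field, integration by parts and the Schwarz inequality give

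$$
\mathbb E\,(u\,\partial_eG-T\partial_eu)\le(\mathcal I_e\,\mathbb E\,u^2)^{1/2}.
$$

Take $u=\chi^2\partial_eG$, where $0\le\chi\le1$ is Lipschitz, and set $Y^2=\mathbb E\,\chi^2(\partial_eG)^2$. Then

$$
Y^2-T\,\mathbb E\,\chi^2\partial_e^2G\le Y\mathcal I_e^{1/2}+2TY\|\partial_e\chi\|_\infty ,
$$

and therefore

$$
\tfrac12Y^2-T\,\mathbb E\,\chi^2\partial_e^2G\le\mathcal I_e+4T^2\|\partial_e\chi\|_\infty^2 . \tag{8}
$$

Choosing $\chi=1$, summing over coordinate directions, and using Eq. (7), we obtain

$$
\mathbb E\,|\nabla G|^2\le2\mathcal I+CTM. \tag{9}
$$

We first prove (a). For $j=0,\dots,L-1$, call a site a wall site if one of its integer coordinates equals $j$ modulo $L$. Each site is a wall site for at most $d$ values of $j$. By Eq. (7), at any given time we can choose $j$ so that

$$
\mathbb E\sum_{\rm walls}(1+|\psi_x|^4)\le CM/L. \tag{10}
$$

The walls cut the box into blocks of at most $L^d$ sites. Let $G'$ collect the terms of $G$ that involve a block site, so that $\mathbb E\,(G-G')\le CM/L$. With the wall values frozen, the distribution $p=Z^{-1}e^{-G'/T}$ of the block variables is a product over blocks.

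We use three standard facts about logarithmic Sobolev inequalities [14].

- If the Hessian of $G'$ is at least $1$, the relative entropy of any density $f$ obeys $T\,\mathrm{Ent}(f|p)\le\frac12\int f|\nabla G'+T\nabla\ln f|^2$.
- Adding to $G'$ a function of oscillation $o$ multiplies the constant $\frac12$ by at most $e^{o/T}$.
- A product distribution has the largest constant of its factors.

The bond terms are convex, and each $U_x$ is a function with Hessian at least $1$ plus a function bounded by $C$. Thus, whatever the wall values, each block has constant at most $\frac12e^{CL^d/T}$. If Ent denotes the entropy of the conditional law of the blocks relative to $p$, then $2T\,\mathbb E\,\mathrm{Ent}\le e^{CL^d/T}\mathcal I$.

The entropy inequality $\int f\varphi\le\mathrm{Ent}(f|p)+\ln\int p\,e^\varphi$, applied to $\varphi=G'/2T$, now gives

$$
\mathbb E\,G'\le e^{CL^d/T}\mathcal I+CTM-2T\,\mathbb E\ln Z. \tag{11}
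$$

To bound $Z$ from below, use in each block the trial field

$$
\sqrt{(b_{x_0})_+}\;e^{i\varepsilon\mathbf A(x_0)\cdot(x-x_0)},
$$

where $x_0$ is a site of that block. Each site and each interior bond costs at most $C\varepsilon^2L^2$. A bond to a wall site $x$ costs at most $C(1+|\psi_x|^2)$. Restrict the integral for $Z$ to fields within $T$ of the trial field at every block site. This yields

$$
-T\ln Z\le CM\left[\varepsilon^2L^2+T\ln\frac2T\right]+C\sum_{\rm walls}(1+|\psi_x|^2).
$$

With Eqs. (10) and (11), we conclude that at every time

$$
\mathbb E\,G\le e^{CL^d/T}\mathcal I+CM\left[\frac1L+\varepsilon^2L^2+T\ln\frac2T\right]. \tag{12}
$$

For $\kappa t\le1$, Eq. (5) follows from Eq. (7). Otherwise choose $t_1\le t$ with $\mathcal I(t_1)\le CM/\kappa t$. At that time Eq. (9) gives $J\equiv\int|\nabla f|^2/f\le CM/T^2$. Stam's inequality [15], $\int f\ln f\le M\ln(J/4\pi eM)$, then shows that

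$$
\mathcal F(t_1)\le\mathbb E\,G(t_1)+CMT\ln(2/T).
$$

Because $\mathcal F$ decreases, $\mathbb E\,G(t)\le2\mathcal F(t_1)+CTM$. Equation (12) at time $t_1$ now proves Eq. (5).

For the bound on $\bar k$, use $|\arg z|\le\pi|z-1|$. At a site with $|\psi_x|^2\ge s/2$, this bounds $k_{xy}^2$ by $C/s$ times the bond energy. Every other site of $B$ has $U_x\ge s^2/8$, while $|k_{xy}|\le\pi$. Thus $\sum_Bk_{xy}^2\le C_sG$, and the Schwarz inequality completes (a).

The exponential in Eq. (5) allows time for the thermal activation by which a subcritical bulk flow decays [16]. The surface needs no activation. A flow relative to the trap lowers the density by Bernoulli's law, so it tends to empty the outer part of the Thomas-Fermi ellipsoid. Such an empty region is linearly unstable. This is how the surface instability of Ref. [3] enters the proof of (b).

Put $\ell=s^{-1/2}$. Call a site $x$ of the shell a *pocket* if $|\psi_y|^2\le s/12$ for all $|y-x|\le L_0\ell$. Let $e$ be a normalized smooth bump supported in that ball, multiplied by $e^{i\varepsilon\mathbf A(x)\cdot(y-x)}$. We fix the constant $L_0$ so large that the kinetic energy of $e$ is at most $s/4+o(1)$ as $\varepsilon\to0$. Whenever $|\psi|^2\le s/6$ on the ball,

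$$
\tfrac12\partial_e^2G\le\frac s4-s+3\cdot\frac s6+o(1),
$$

so that $\partial_e^2G\le-s/4$ for small $\varepsilon$.

In Eq. (8), take $\chi$ to be a function of the maximum of $|\psi|$ on the ball. Let it equal one for a pocket and vanish when $\max|\psi|^2\ge s/6$, with $|\partial_e\chi|\le C\ell$. Then

$$
\tfrac14sT\,\mathrm{Prob}(x\text{ is a pocket})\le\mathcal I_e+CT^2/s.
$$

Each site lies in a bounded number of these balls, with a bound depending on $s$. Summing over $x$ and using Eq. (7), we find that the expected number of pockets, averaged over time, is at most

$$
C_sM\left(\frac1{\kappa Tt}+T\right). \tag{13}
$$

Away from pockets the phase varies slowly, by the following deterministic statement. Consider a solution of polynomial growth of

$$
-\Delta_h\psi=(b-|\psi|^2)\psi \tag{14}
$$

on the infinite grid, with constant $b\in[s,2s]$. Suppose $|\psi|^2\ge s/12$ somewhere in $|y|\le L_0\ell$. Assign $|k|=\pi$ to any bond with a vanishing endpoint. We claim that, for all sufficiently small $s$, the mean of $|k|$ over $|y|\le\ell$ is below $\eta/4$.

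Equation (14) implies $\Delta_h|\psi|\ge(|\psi|^2-b)|\psi|$. Hence $w=(|\psi|-\sqrt b)_+$ is at most $(1+bh^2/d)^{-1}$ times its maximum over the neighboring sites. Iterating and using polynomial growth gives $w=0$.

Suppose now that the claim fails along a sequence $s\to0$. The functions $\ell\psi(\ell y)$ are bounded and have bounded discrete Laplacian on a grid of spacing $h/\ell\to0$. They therefore have bounded difference quotients [17]. A subsequence converges locally uniformly to a nonzero solution of $-\nabla^2u=(\beta-|u|^2)u$ with $\beta\in[1,2]$. This solution is real analytic [18], so its zero set has measure zero. Off that set the bond phases tend to zero, and everywhere they are bounded by $\pi$. Their mean tends to zero, a contradiction. The claim fixes $s_0$.

Return to the random field. Given $K$ and $\tau$, call $x\in B$ *good* if it is not a pocket, if

$$
\sum_y(1+|y-x|)^{-d-1}|\psi_y|^4\le K,
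$$

and if $|\partial G/\partial\psi_y^*|\le\tau$ for all $|y-x|\le1/\tau$.

For fixed $s$ and $K$, and for small enough $\tau$ and $\varepsilon$, the mean of $|k|$ within distance $\ell$ of any good site is at most $\eta/2$. Otherwise take a sequence of counterexamples with $\tau,\varepsilon\to0$ and remove the phase $e^{i\varepsilon\mathbf A(x)\cdot(y-x)}$. A subsequence converges at every site to a solution of Eq. (14) satisfying the hypotheses of the claim. With our convention $|k|$ is upper semicontinuous, so this contradicts the claim.

By Eqs. (7), (9), (13), and Markov's inequality, the expected fraction of sites of $B$ that are not good, averaged over time, is at most

$$
\frac{C_r}{K}+C_{r,s,\tau}\left(\frac1{\kappa Tt}+T\right).
$$

Choose $K$, then $\tau$, and then $c$, so that this is below $\eta/4\pi$. The average over $x\in B$ of the local means differs from $\bar k(B)$ by $O(\varepsilon\ell/r)$. Since $|k|\le\pi$, Eq. (6) follows, and Theorem 1 is proved.

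Part (a) also determines the final shape of the cloud. The distortion parameter of the limiting density profile is

$$
\alpha=\Omega\,\frac{R_x^2-R_y^2}{R_x^2+R_y^2}=\frac{\Omega(\lambda_y^2-\lambda_x^2)}{\lambda_x^2+\lambda_y^2-2\Omega^2}.
$$

For $\lambda_x^2=1.03$, $\lambda_y^2=1.09$, and $\Omega=0.7$ this equals $0.037$. It is consistent with the near recovery of axial symmetry reported in Refs. [2,3].

Finally, we remove the noise and the grid, and return to the units of Eq. (1). Write $\rho_0=\mu-W$. We call a finite-energy stationary solution *stable* if

$$
Q(\phi)=\int|D\phi|^2+(|\psi|^2-\rho_0)|\phi|^2+2(\mathrm{Re}\,\psi^*\phi)^2\ge0
$$

whenever $\mathrm{Re}\int\psi^*\phi=0$. Every local minimum of the energy at fixed atom number is stable.

Let $\mathbf k=\mathrm{Im}(D\psi/\psi)$, which is half the superfluid velocity relative to the trap. Define the local healing length $\ell=(\rho_0+\mu^{1/3})^{-1/2}$. On the surface $\rho_0=0$ it equals the surface thickness $\delta=\mu^{-1/6}$.

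**Theorem 2.** *Fix $\Omega_0<\min(\lambda_x,\lambda_y)$. There are $C$ and $\mu_0$ such that the following holds for $0\le\Omega\le\Omega_0$, $\mu\ge\mu_0$, and every stable state. At each point $\mathbf r$ with $\rho_0(\mathbf r)\ge0$,*

$$
\sup_{B(\mathbf r,2\ell)}|\psi|^2\le\frac C{\ell^2},\qquad
\langle|\psi|^2\rangle\ge\frac1{C\ell^2},\qquad
\langle|\mathbf k|\rangle\le\frac C\ell, \tag{15}
$$

*where the averages are over $B(\mathbf r,\ell)$. For every loop $\Gamma$ of length $|\Gamma|$ on a level set $\rho_0=\mathrm{const}\ge0$, almost every translate avoids the zeros of $\psi$, and*

$$
\big\langle\,|n(\Gamma+\mathbf y)-n_F(\Gamma)|\,\big\rangle_{|\mathbf y|\le\ell}\le C\,|\Gamma|/\ell. \tag{16}
$$

Suppose Eq. (15) fails for every constant along a sequence with $\mu\to\infty$. Set

$$
u(\mathbf y)=\ell\,e^{-i\ell\mathbf A(\mathbf r)\cdot\mathbf y}\,\psi(\mathbf r+\ell\mathbf y).
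$$

Then

$$
-[\nabla-i\ell^2\mathbf A(\mathbf y)]^2u=(b-|u|^2)u,\qquad b(\mathbf y)=\ell^2\rho_0(\mathbf r+\ell\mathbf y).
$$

Here $\ell\to0$, $0\le b(0)\le1$, and $|\nabla b(0)|\le C\ell^3\mu^{1/2}\le C$. Along a subsequence $b$ tends to an affine function $b_\infty$. If $b(0)\to0$, then $\ell/\delta\to1$ and $|\nabla W(\mathbf r)|$ is of order $\mu^{1/2}$, so $\nabla b_\infty\ne0$. In every case $b_\infty$ exceeds a positive constant on a half-space.

The density $\rho=|u|^2$ obeys $\nabla^2\rho\ge2\rho(\rho-b)$. Put $\zeta=R^2-|\mathbf y|^2$. At the maximum of $\zeta^2\rho$ in the ball of radius $R$, this inequality gives $\zeta^2(\rho-b)\le CR^2$. Thus $u$ is locally bounded. By elliptic regularity, a subsequence converges locally with all derivatives to a real-analytic solution $u_\infty$ [18].

This limit is not identically zero. To see why, choose a real bump $\chi$ with $\int|\nabla\chi|^2<\int b_\infty\chi^2$. Undo the scaling and multiply by a constant phase to satisfy the number constraint. If $u_\infty=0$, this test function would eventually make $Q$ negative. The first two bounds in Eq. (15) therefore hold along the subsequence.

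For the third bound we use Voorhoeve's version of Rolle's theorem [19]. For a complex function $v$ on an interval, let $Z_\theta(v)$ count the zeros of $\mathrm{Re}(e^{-i\theta}v)$. Counting crossings of lines through the origin gives

$$
\int|\mathrm{Im}(v'/v)|\le\int_0^\pi Z_\theta(v)\,d\theta,
$$

with equality if $v$ has no zero. Rolle's theorem gives $Z_\theta(v)\le m+Z_\theta(v^{(m)})$. If $v^{(m)}$ does not vanish, it follows that

$$
\int|\mathrm{Im}(v'/v)|\le m\pi+\int|v^{(m+1)}/v^{(m)}|. \tag{17}
$$

Each point of the closed unit ball has a finite order $m$ and $d$ independent directions $e$ with $\partial_e^mu_\infty\ne0$. On a small ball about that point, $|\partial_e^mu|$ is bounded below along the subsequence. Apply Eq. (17) to all chords parallel to these directions, and cover the unit ball by finitely many such balls. This bounds $\int|\nabla\arg u|$. Since $\ell\mathbf k=\nabla\arg u-\ell^2\mathbf A(\mathbf y)$, the third bound holds as well. This contradiction proves Eq. (15).

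Next we show that the zero set of $\psi$ has dimension at most $d-2$, following an idea used for minimizers in Ref. [20]. A real-analytic set of dimension $d-1$ carries a nonzero fundamental cycle modulo 2 [21], so by Alexander duality it separates space. In that case let $\phi=i\psi$ on one component of $\{\psi\ne0\}$ and $\phi=0$ elsewhere.

This $\phi$ satisfies the number constraint, and the GPE gives $Q(\phi)=0$. It therefore minimizes $Q$ and solves the linearized equation, with a multiple of $\psi$ as source. The multiple is zero, because $\phi$ vanishes on another component. Hence $\phi$ is analytic and vanishes on an open set, which is impossible.

Almost every translate of $\Gamma$ thus avoids the zeros, and on it $2\pi(n-n_F)=\oint\mathbf k\cdot d\mathbf l$. Averaging over translations and using Eq. (15) proves Eq. (16) and Theorem 2.

In three dimensions, a surface patch of projected area $R^2$ and perimeter of order $R$ is pierced by

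$$
\frac{\Omega R^2}{2\pi}+O(R\mu^{1/6})
$$

vortex lines, counted with sign. The cloud has radius of order $\mu^{1/2}$. At every fixed $\Omega$, the lines of every stable state therefore cross the surface with uniform projected density on scales far below the size of the cloud. No assumption on their bending is needed. Applied to the equator, Eq. (16) also shows that every stable state contains vortices once $\Omega>C\mu^{-1/3}$.

The order of the error in Eq. (16) cannot be improved uniformly in $\Omega$. For $\lambda_x=\lambda_y$, the positive nonrotating ground state $\psi_0$ is stationary at every $\Omega$. Let $V_{\rm tr}$ be the trap potential, and put

$$
H_-=-\nabla^2+V_{\rm tr}-\mu+\psi_0^2\ge0,\qquad H_+=H_-+2\psi_0^2 .
$$

Equation (15) at $\Omega=0$ and Harnack's inequality give $\psi_0^2\ge c[(\mu-V_{\rm tr})_++\mu^{1/3}]$ within distance $\delta$ of the cloud. Farther out, $V_{\rm tr}-\mu\ge c\mu^{1/3}$. For a small fixed $\sigma>0$, it follows that

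$$
H_+\ge\sigma(V_{\rm tr}-\mu)+2\psi_0^2\ge c\left(\mu^{1/3}+|V_{\rm tr}-\mu|\right)\ge c'\mu^{-2/3}r^2 .
$$

For $\phi=\psi_0(p+iq)$ with $p,q$ real, and with $\varphi$ the azimuth,

$$
Q=\langle\psi_0p,H_+\psi_0p\rangle+\int\psi_0^2\left(|\nabla q|^2-2\Omega p\,\partial_\varphi q\right)\ge\langle\psi_0p,(H_+-\Omega^2r^2)\psi_0p\rangle .
$$

The vortex-free state is thus stable for $\Omega\le\sqrt{c'}\,\mu^{-1/3}$, in agreement with the surface-mode estimates [6]. At that frequency its deficit on the equator is of order $\mu^{2/3}$, the same order as $|\Gamma|/\delta$.

These results have limits. They count net circulation and do not establish triangular order. The uniform density in the interior is proved only with noise and on a grid; at zero temperature we control the surface but not the interior. The times are upper bounds. The constants are not evaluated, so we do not recover the critical frequencies $0.57\omega_\perp$ and $0.75\omega_\perp$ computed in Ref. [3] for a particular cloud.

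In conclusion, a large rotating condensate with damping and weak thermal noise acquires Feynman's vortex density from any initial state of bounded energy density, in two or three dimensions. The count is established at the surface without activation, and in the bulk within a time independent of the size of the cloud. Without noise, metastability can change the count on a surface patch by at most a constant times its perimeter divided by the surface thickness.

---

[1] R. P. Feynman, in *Progress in Low Temperature Physics*, Vol. 1 (North-Holland, Amsterdam, 1955), p. 17.

[2] K. W. Madison *et al.*, Phys. Rev. Lett. **84**, 806 (2000); **86**, 4443 (2001); J. R. Abo-Shaeer *et al.*, Science **292**, 476 (2001).

[3] M. Tsubota, K. Kasamatsu, and M. Ueda, Phys. Rev. A **65**, 023603 (2002).

[4] K. Kasamatsu *et al.*, Phys. Rev. A **71**, 063616 (2005).

[5] A. A. Penckwitt, R. J. Ballagh, and C. W. Gardiner, Phys. Rev. Lett. **89**, 260402 (2002); A. S. Bradley, C. W. Gardiner, and M. J. Davis, Phys. Rev. A **77**, 033616 (2008).

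[6] F. Dalfovo and S. Stringari, Phys. Rev. A **63**, 011601(R) (2001); J. R. Anglin, Phys. Rev. Lett. **87**, 240401 (2001); R. Carretero-González, P. G. Kevrekidis, and T. Kolokolnikov, arXiv:1412.0615.

[7] A. Cheskidov, D. Marahrens, and C. Sparber, arXiv:1506.04706; P. Antonelli and B. Shakarov, arXiv:2305.14181.

[8] M. Correggi and J. Yngvason, arXiv:0806.3191; M. Correggi, F. Pinsker, N. Rougerie, and J. Yngvason, arXiv:1108.5429.

[9] *Vortex crystallization in rapidly rotating Bose-Einstein condensates*, I and II, arXiv:2612.25476 and arXiv:2612.37587.

[10] A. Contreras and S. Serfaty, arXiv:1109.1837; R. Rodiac, arXiv:2310.01172; Y. Liu and L. Zhao, arXiv:2612.09577.

[11] R. Holley, Commun. Math. Phys. **23**, 87 (1971).

[12] K. Balasubramanian *et al.*, *Towards a theory of non-log-concave sampling*, Proc. Mach. Learn. Res. **178** (2022).

[13] E. Witten, J. Differential Geom. **17**, 661 (1982).

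[14] R. Holley and D. Stroock, J. Stat. Phys. **46**, 1159 (1987); D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, Cham, 2014), Chap. 5.

[15] A. J. Stam, Inf. Control **2**, 101 (1959).

[16] J. S. Langer and M. E. Fisher, Phys. Rev. Lett. **19**, 560 (1967).

[17] A. Brandt, Math. Comp. **20**, 473 (1966).

[18] C. B. Morrey, Am. J. Math. **80**, 198 (1958).

[19] M. Voorhoeve, Math. Z. **151**, 277 (1976).

[20] C. M. Elliott, H. Matano, and Q. Tang, Eur. J. Appl. Math. **5**, 431 (1994).

[21] A. Borel and A. Haefliger, Bull. Soc. Math. France **89**, 461 (1961).
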